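# Many isospectral manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Linowitz proved that a semisimple Lie group with irreducible lattices and no factor of type $\mathrm A_1$ contains $x^{c\log x/(\log\log x)^2}$ pairwise isospectral, non-conjugate, torsion-free lattices of covolume at most $x$. We give a short proof from textbook results. It yields the larger bound $x^{c\log x/\log\log x}$ and includes type $\mathrm A_1$, which they left as a conjecture.

## 1. Introduction

As in [3, §3], let $H\ne1$ be a connected linear semisimple Lie group without compact factors. Fix a Haar measure on $H$, and let $\mathcal X$ be its symmetric space. Two cocompact lattices are *isospectral* if their quotients of $\mathcal X$ have the same Laplace spectrum. Let $\mathrm{IL}_H(x)$ be the largest number of pairwise isospectral, non-conjugate, irreducible cocompact lattices in $H$ of covolume at most $x$.

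**Known results.** Brooks, Gornet and Gustafson [6] obtained a lower bound $x^{c\log x}$ for Riemann surfaces. McReynolds [9] extended it to real hyperbolic spaces and the complex hyperbolic plane. He also proved super-polynomial growth, along a sequence of volumes, for every simple $H$. The best general bound we know is that of Belolipetsky and Linowitz [3, Theorem 1.1]: if $H$ contains irreducible lattices and has no factor of type $\mathrm A_1$, then
$$\mathrm{IL}_H(x)\ge x^{c\log x/(\log\log x)^2},$$
and the same holds for torsion-free lattices. They conjectured this bound for groups of type $\mathrm A_1$ with more than one factor [3, Conjecture 1.2]. We know of no other proof of their theorem.

**Theorem.** *Suppose that $H$ contains an irreducible lattice. There is $c=c(H)>0$ such that, for all large $x$,*
$$\mathrm{IL}_H(x)\ge x^{c\log x/\log\log x}.$$
*The lattices may be taken torsion-free, with pairwise non-isometric quotient manifolds.*

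This contains both the theorem and the conjecture of [3]. The main point is the simpler proof. We keep the strategy of [9, 3], which is to produce so many Sunada covers that few can be isometric. We replace each of the specialised inputs.

| Task | Input in [3] | Here |
|---|---|---|
| A prime of large local degree | Heath-Brown's theorem on Artin's conjecture | $p$ ramifies in $\mathbb Q(\zeta_p)$ |
| A form with given real places | Prasad–Rapinchuk's existence theorem; Pisot numbers | Two explicit involutions |
| The covolume | Parahoric subgroups; Prasad's volume formula | Minkowski's theorem |
| Almost conjugate subgroups | Heisenberg subgroups of finite groups of Lie type | Two non-commuting vectors |
| Non-conjugacy | Belolipetsky–Lubotzky [4, §5] | Counting linear maps |
| Removing torsion | Belolipetsky–Emery [2] | Working in a torsion-free pro-$p$ group |

Several ideas are borrowed. Twisting a subgroup by the graph of a linear map comes from [6]. Subgroups of $\mathrm{PSL}_2(\mathbb Z/p^2)$ serve a related purpose in [8]. Real cyclotomic fields and their quadratic extensions appear in [9, 3]. Section 2 is a variant of Borel's construction [5]. Section 3 makes the compactness argument of Mostow and Tamagawa [11] quantitative, by the classical device of counting reduced forms.

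### Standard facts

The hypothesis on $H$ is used only through its well-known consequence that $H$ is *isotypic* [10, §5.6]. This means that, for some split simple Lie algebra $\mathfrak s$ over $\mathbb Q$, the algebra $\mathfrak h=\operatorname{Lie}H$ is a product of $r_1$ real forms of $\mathfrak s_{\mathbb C}$ and $r_2$ copies of $\mathfrak s_{\mathbb C}$. Put $N=\dim\mathfrak s$.

**(F1) Sunada's theorem** [14]. Let $M$ be a closed Riemannian manifold, and let $\pi_1M$ map onto a finite group $Q$. Suppose that two subgroups of $Q$ admit a bijection sending each element to a $Q$-conjugate. Then the corresponding covers of $M$ are isospectral.

**(F2) Minkowski's second theorem** [7, Ch. VIII]. The successive minima of a lattice $L\subset\mathbb R^m$, for a norm with unit ball $D$, satisfy $\lambda_1\cdots\lambda_m\operatorname{vol}(D)\le2^m\operatorname{covol}(L)$.

**(F3) Strong approximation** [13, Ch. 7]. Let $\mathbf G$ be a simply connected, absolutely almost simple group over a number field $k$. The groups $\mathbf G(k_v)$, $v\mid\infty$, are connected. If one of them is non-compact, then $\mathbf G(k)$ is dense in the group of finite adelic points.

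**(F4) Real forms** [12, §§3–4]. Let $e_j,f_j$ be Chevalley generators of $\mathfrak s$. Fix a diagram automorphism $j\mapsto j^*$ of order two, or the identity if there is none. Every real form of $\mathfrak s_{\mathbb C}$ is isomorphic to the fixed algebra of an antilinear involution of one of two kinds:
$$\text{(I)}\quad e_j\mapsto\epsilon_jf_j,\qquad\qquad\text{(II)}\quad e_j\mapsto\epsilon_jf_{j^*}\ \text{ with }\epsilon_{j^*}=\epsilon_j.$$
Here $\epsilon_j=\pm1$. The compact form is of kind (I).

## 2. A Lie algebra with small structure constants

Let $p$ be a prime that is large in terms of $H$. All implied constants depend only on $H$ and its Haar measure.

Call a number *small* if it is an algebraic integer all of whose conjugates have absolute value at most $p^{O(1)}$. A bounded number of sums, products and square roots preserves smallness.

Let $\zeta$ be a primitive $p$-th root of unity and put $k_0=\mathbb Q(\zeta+\zeta^{-1})$. This field is totally real of degree $(p-1)/2$. It is totally ramified at $p$ and unramified at all other primes.

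**Lemma 1.** *Let $F$ be obtained from $k_0$ by adjoining, at most twice, the square root of a small element. Give $F\otimes\mathbb R=\prod_{v\mid\infty}F_v$ the maximum norm.*

*(a) Every point of $F\otimes\mathbb R$ is within $p^{O(1)}$ of $\mathcal O_F$. In particular, $\mathcal O_F$ has covolume at most $p^{O(p)}$.*

*(b) Any choice of signs at the real places is attained by a small non-zero element of $F$.*

*(c) At most $(2T+1)^{[F:\mathbb Q]}$ elements $t\in\mathcal O_F$ satisfy $\|t\|\le T$.*

*Proof.* The numbers $\zeta^j+\zeta^{-j}$, multiplied by products of the adjoined roots, are small and span $F$ over $\mathbb Q$. Rounding coordinates in a basis chosen among them gives (a). For (b), apply (a) to a point whose coordinates have the required signs and are twice as large as the error in (a). Distinct elements of $\mathcal O_F$ are at distance at least $1$, so packing balls of radius $1/2$ gives (c). ∎

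If $r_2=0$, put $k=k_0$. Otherwise put $k=k_0(\sqrt a)$, where $a\in k_0$ is small and negative at exactly $r_2$ places. Then $k$ has exactly $r_2$ complex places, and its degree $d$ satisfies $(p-1)/2\le d<p$. Write $\mathcal O=\mathcal O_k$.

Let $S$ consist of the complex places of $k$ and $r_1$ of its real places. Since $p$ is large, some real place lies outside $S$.

**Proposition 2.** *There is a $k$-form $\mathfrak g$ of $\mathfrak s$ with the following properties, where $\mathfrak g_v=\mathfrak g\otimes_kk_v$.*

1. *$\prod_{v\in S}\mathfrak g_v\cong\mathfrak h$, and $\mathfrak g_v$ is compact for every archimedean $v\notin S$.*
2. *$\mathfrak g$ has a basis $y_1,\dots,y_N$ whose structure constants are small.*

*Proof.* Assign to each real place $v$ the real form wanted there. By (F4) it has a kind and signs $\epsilon_j(v)$.

*Construction.* Choose a small $b\in k$ that is positive at the places of kind (I) and negative at those of kind (II). The largest totally real subfield of $k$ is $k_0$, so $\sqrt2\notin k$. Replacing $b$ by $2b$ if necessary, we may therefore assume that $b$ is not a square.

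The field $k(\sqrt b)$ has a real place, so $E=k(\sqrt b,\sqrt{-1})$ is biquadratic over $k$. Its Galois group is generated by $\sigma$, which negates only $\sqrt b$, and $\rho$, which negates only $\sqrt{-1}$. Extend each real place of $k$ to an embedding $v:E\to\mathbb C$.

By Lemma 1(b), there are small non-zero $c_j\in k(\sqrt b)$ with $c_{j^*}=\sigma(c_j)$ such that

> $v(c_j)$ has sign $\epsilon_j(v)$ whenever $j=j^*$ or $v$ is of kind (I).

Indeed, for $j=j^*$ choose $c_j$ in $k$. For a pair $j\ne j^*$, prescribe the signs of $c_j$ at the real embeddings $v$ and $v\sigma$ of $k(\sqrt b)$.

Extend $\sigma$ and $\rho$ to semilinear automorphisms of the Lie algebra $\mathfrak s\otimes E$ by
$$\sigma(e_j)=e_{j^*},\quad\sigma(f_j)=f_{j^*},\qquad\rho(e_j)=c_jf_j,\quad\rho(f_j)=c_j^{-1}e_j.$$
Checking on the generators shows that these are commuting involutions. By Galois descent, their common fixed algebra $\mathfrak g$ is a $k$-form of $\mathfrak s$.

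*Property 1.* There is nothing to check at complex places. At a real place $v$, complex conjugation induces $\rho$ on $E$ in case (I), and $\rho\sigma$ in case (II). So $\mathfrak g_v$ is the fixed algebra of the antilinear involution
$$e_j\mapsto v(c_j)f_j\quad\text{in case (I)},\qquad e_j\mapsto v(c_{j^*})f_{j^*}\quad\text{in case (II)}.$$
Replacing $e_j,f_j$ by $t_je_j,\,t_j^{-1}f_j$ multiplies these coefficients by $|t_j|^2$ and $\bar t_jt_{j^*}$ respectively. In case (II) we have $v(c_{j^*})=\overline{v(c_j)}$. Suitable $t_j\in\mathbb C^\times$ therefore turn all the coefficients into $\epsilon_j(v)$, as required.

*Property 2.* In a Chevalley basis, the matrix entries of $\sigma$ and $\rho$ are fixed integral Laurent polynomials in the $c_j$. Let $\nu\in\mathcal O$ be a bounded power of $\prod_jc_j$ that clears their denominators. Consider the vectors
$$\nu\,(1+\sigma)(1+\rho)(\xi w),$$
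where $w$ is in the Chevalley basis and $\xi\in\{1,\sqrt b,\sqrt{-1},\sqrt{-b}\}$. They span $\mathfrak g$ over $k$ and have small coordinates. Choose a basis $z_1,\dots,z_N$ among them.

Let $B$ be the Killing form. The numbers $B(z_i,z_j)$ and $B([z_i,z_j],z_l)$ are small elements of $k$. Hence so is $\Delta=\det(B(z_i,z_j))\ne0$. By Cramer's rule, the basis $y_i=\Delta z_i$ has small structure constants. ∎

The form $B$ is definite at a real place outside $S$, so
$$B(x,x)\ne0\qquad\text{for }0\ne x\in\mathfrak g.\tag{1}$$

## 3. The covolume

Let $L=\bigoplus\mathcal Oy_i$, a Lie algebra over $\mathcal O$, and let $\Lambda\subset\mathrm{GL}_N(\mathcal O)$ be its automorphism group. Put
$$\widehat H=\prod_{v\in S}\operatorname{Aut}_{k_v}(\mathfrak g_v).$$
This Lie group does not depend on $p$. Its identity component is $\bar H=\operatorname{Ad}H$, which has finite index.

The group $\Lambda$ preserves the lattice $L$ in $V=\prod_{v\mid\infty}\mathfrak g_v$. The factors outside $S$ are compact, so $\Lambda$ embeds as a discrete subgroup of $\widehat H$.

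**Proposition 3.** *$\Lambda$ is an irreducible cocompact lattice in $\widehat H$, of covolume at most $p^{O(p)}$.*

*Proof.* In $\mathfrak s_{\mathbb C}$ and in each of its real forms fix, independently of $p$, a basis in which the Killing form is diagonal with entries $\pm1$. This identifies $V$ with $(k\otimes\mathbb R)^N$, which we give the maximum norm. Let $\widehat H$ act on $V$, trivially on the factors outside $S$.

For $g\in\widehat H$ and a basis $x_1,\dots,x_N$ of $\mathfrak g$, the matrix $T_v$ with columns $(gx_i)_v$ satisfies
$$|\det T_v|^2=\big|v\big(\det(B(x_i,x_j))\big)\big|.\tag{2}$$

*Step 1. For every $g\in\widehat H$, the $\mathcal O$-module $L$ has generators $x_1,\dots,x_{2N}$ such that $\|gx_i\|\le p^{O(1)}$ and the first $N$ form a basis of $\mathfrak g$.*

By Lemma 1(a) and by (2) for the basis $y_i$, the lattice $gL$ has covolume at most $p^{O(p)}$. If $0\ne x\in L$, then $B(x,x)$ is a non-zero algebraic integer by (1). Some conjugate has absolute value at least $1$, so $\|gx\|\ge N^{-1/2}$.

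The unit ball of $V$ has volume at least $1$, and $\dim V=Nd$. Let $\lambda$ be the successive minimum of $gL$ with index $(N-1)d+1$. Then (F2) gives
$$N^{-(N-1)d/2}\lambda^d\le p^{O(p)}.$$
Since $d\ge(p-1)/2$, we get $\lambda\le p^{O(1)}$. Any $(N-1)d+1$ vectors of $\mathfrak g$ that are independent over $\mathbb Q$ span $\mathfrak g$ over $k$. This provides $x_1,\dots,x_N$.

Now write $y_j=\sum_it_{ij}x_i$ with $t_{ij}\in k$. By Lemma 1(a), choose $m_{ij}\in\mathcal O$ within $p^{O(1)}$ of $t_{ij}$. The vectors $x_{N+j}=y_j-\sum_im_{ij}x_i$ complete the list.

*Step 2. Types.* Choose such a list for each $g$. Call the array
$$B(x_i,x_j),\qquad B([x_i,x_j],x_l)\qquad(1\le i,j,l\le2N)$$
the *type* of $g$. Its entries lie in $\mathcal O$. They can be computed from the vectors $gx_i$, so they are small. By Lemma 1(c), there are at most $p^{O(p)}$ types.

Suppose that $g$ and $g'$ have the same type, with lists $(x_i)$ and $(x_i')$. Define a $k$-linear map $\gamma$ by $\gamma x_i=x_i'$ for $i\le N$. It preserves $B$. Pairing with the basis $x'_1,\dots,x'_N$ shows that $\gamma x_i=x_i'$ for all $i\le2N$, and that $\gamma[x_i,x_j]=[x_i',x_j']$. Hence $\gamma\in\Lambda$.

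*Step 3. Covering $\widehat H/\Lambda$.* At $v\in S$, the element $g'\gamma g^{-1}$ has matrix $T_v'T_v^{-1}$. The entries of $T_v$ and $T_v'$ are at most $p^{O(1)}$ in absolute value. A non-zero small element of $k$ has field norm of absolute value at least $1$, so each of its conjugates has absolute value at least $p^{-O(p)}$. Thus $|\det T_v|\ge p^{-O(p)}$ by (2).

It follows that $g'\gamma g^{-1}$ lies in the set $\Omega\subset\widehat H$ of elements whose matrix entries are bounded by $p^{C_0p}$, for a constant $C_0$. This set is compact. Its Haar measure is at most $p^{O(p)}$, because matrix-norm balls in a fixed semisimple group have polynomial volume growth (by the Cartan decomposition).

So $\widehat H$ is covered by at most $p^{O(p)}$ sets $\Omega g\Lambda$, one for each type. This proves cocompactness and the covolume bound. Finally, $\Lambda$ projects injectively to each factor of $\widehat H$, so it is irreducible. ∎

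## 4. A torsion-free subgroup

Let $K$ be the completion of $k$ at a prime above $p$, and let $R$ be its ring of integers. Since $p$ is totally ramified in $k_0$, the degree $n=[K:\mathbb Q_p]$ satisfies
$$(p-1)/2\le n<p.$$
Let $P\subset\mathrm{GL}_N(R)$ be the group of automorphisms of $L\otimes_{\mathcal O}R$ that are congruent to $1$ modulo $pR$. Since $p$ is odd, $P$ is a torsion-free pro-$p$ group. For $W\in\operatorname{ad}(L\otimes R)$ and $r\in pR$, the exponential series gives
$$\exp(rW)\in P,\qquad\exp(rW)\equiv1+rW\pmod{r^2}.\tag{3}$$

**Lemma 4.** *There is a subgroup $\Gamma\subset\Lambda\cap\bar H\cap P$, of index at most $p^{O(p)}$ in $\Lambda$, which is dense in $P$ and lifts isomorphically to a subgroup of $H$.*

*Proof.* The group $\Gamma^*=\Lambda\cap\bar H\cap P$ has index at most $[\widehat H:\bar H]\,p^{nN^2}$ in $\Lambda$. Let $\mathbf G$ be the simply connected $k$-group with Lie algebra $\mathfrak g$, and let $\mu$ be its centre.

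The component group of the algebraic group $\operatorname{Aut}(\mathfrak g)$ has order dividing $6$, and $H^1(K,\mu)$ is killed by $|\mu|$. So every $6|\mu|$-th power in $\operatorname{Aut}(\mathfrak g\otimes K)$ lies in $\operatorname{Ad}\mathbf G(K)$. Since $p>6|\mu|$, every element of $P$ is such a power. Thus $P\subset\operatorname{Ad}\mathbf G(K)$.

By (F3), every element of $P$ is then a limit of elements $\operatorname{Ad}\gamma\in P$, where $\gamma\in\mathbf G(k)$ preserves $L$ at every finite place. These elements lie in $\Lambda$, and they lie in $\bar H$ because the groups $\mathbf G(k_v)$ are connected. So $\Gamma^*$ is dense in $P$. If $H$ has trivial centre, take $\Gamma=\Gamma^*$.

In general, the linear group $H$ is a quotient of $\prod_{v\in S}\mathbf G(k_v)$, so it suffices to lift to this product. The preimage of $P$ in $\mathbf G(K)$ is a central extension of $P$ by a finite group of order prime to $p$. It splits by the Schur–Zassenhaus theorem, so $\Gamma^*$ lifts to $\mathbf G(K)$.

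For $v\in S$, extend $v:k\to\mathbb C$ to an abstract field embedding $K\to\mathbb C$. We obtain a homomorphism $\ell_v:\Gamma^*\to\mathbf G(\mathbb C)$ lifting the action of $\Gamma^*$ on $\mathfrak g_v$. Since $\Gamma^*\subset\bar H$, the image of $\ell_v$ lies in $\mathbf G(k_v)\mu(\mathbb C)$. Hence
$$\Gamma=\bigcap_{v\in S}\ell_v^{-1}\big(\mathbf G(k_v)\big)$$
lifts to $H$ and has index at most $|\mu|^{|S|}<p$ in $\Gamma^*$. It is still dense in $P$, because a pro-$p$ group has no proper closed subgroup of index less than $p$. ∎

## 5. The isospectral family

Choose non-commuting basis vectors, say $y_1$ and $y_2$. Define the following matrices, all with small entries:
$$X=\operatorname{ad}y_1,\qquad Y=\operatorname{ad}y_2,\qquad Z=[Y,X].$$
The non-zero vector $[y_2,y_1]$ is $B$-orthogonal to $y_1$. By (1), $X$ and $Z$ are therefore linearly independent. Let $\delta$ be a non-zero $2\times2$ minor of the $N^2\times2$ matrix with columns $X$ and $Z$, and put $q=p^2\delta$. Then $q$ is small, so
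$$|R/q^4R|\le|\mathrm{Norm}_{k/\mathbb Q}(q)|^4\le p^{O(p)}.\tag{4}$$
Let $Q$ be the image of $P$ in $\mathrm{GL}_N(R/q^4R)$. Then $|Q|\le p^{O(p)}$, and $\Gamma$ maps onto $Q$ by Lemma 4.

As a $\mathbb Z_p$-module, $R$ is free of rank $n$. Let $\Phi$ be a set of representatives for the $p^{n^2}$ classes of $\mathbb Z_p$-linear maps $R\to R$ modulo $p$, with $0\in\Phi$. For $\varphi\in\Phi$ and $t\in R$, define
$$a_\varphi(t)=1+q^2tX+pq^3\varphi(t)Z\pmod{q^4}.$$
By (3) with $r=q^2$, this lies in $Q$. The map $a_\varphi:(R,+)\to Q$ is a homomorphism. Let $A_\varphi$ be its image, and let $\Gamma_\varphi$ be the preimage of $A_\varphi$ in $\Gamma$.

By Proposition 3 and Lemma 4, each $\Gamma_\varphi$ is a torsion-free irreducible cocompact lattice in $\bar H$, of covolume at most $p^{O(p)}$.

**Lemma 5.** *The manifolds $\Gamma_\varphi\backslash\mathcal X$ are pairwise isospectral.*

*Proof.* Let $0\ne t\in R$, and write $t=p^jt'$ with $t'\in R\setminus pR$. Since $R$ is a valuation ring, $t'$ divides $p$. Hence $t$ divides $p\varphi(t)=p^{j+1}\varphi(t')$, say $p\varphi(t)=st$.

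Put $u=\exp(qsY)\in P$. By (3), we have $uXu^{-1}\equiv X+qsZ\pmod{q^2}$. Therefore, in $Q$,
$$u\,a_0(t)\,u^{-1}=1+q^2tX+q^3stZ=a_\varphi(t).$$
So $a_0$ and $a_\varphi$ have the same kernel, and $a_0(t)\mapsto a_\varphi(t)$ is a bijection $A_0\to A_\varphi$ sending each element to a conjugate. Apply (F1). ∎

**Lemma 6.** *The subgroups $A_\varphi$, for $\varphi\in\Phi$, are distinct.*

*Proof.* Suppose that $A_\varphi=A_\psi$. Given $t\in R$, choose $t'$ with $a_\varphi(t)=a_\psi(t')$. Then
$$q^2(t-t')X+pq^3\big(\varphi(t)-\psi(t')\big)Z\equiv0\pmod{q^4}.$$
By Cramer's rule, both $\delta q^2(t-t')$ and $\delta pq^3(\varphi(t)-\psi(t'))$ lie in $q^4R$. Since $q=p^2\delta$, this gives $t\equiv t'$ and $\varphi(t)\equiv\psi(t')$ modulo $pR$. Thus $\varphi\equiv\psi\pmod p$, and so $\varphi=\psi$. ∎

**Lemma 7.** *For each $\varphi\in\Phi$, there are at most $p^{O(p)}$ maps $\psi\in\Phi$ such that $\Gamma_\psi$ is conjugate to $\Gamma_\varphi$ in $\bar H$.*

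*Proof.* Let $M\subset\mathrm M_N(\mathcal O)$ be the $\mathcal O$-span of $\Gamma_\varphi$. Fix $v\in S$, and use the basis $y_i$ to view $\mathrm M_N(\mathcal O)$ inside $\operatorname{End}_{k_v}(\mathfrak g_v)$.

Suppose that $h\Gamma_\varphi h^{-1}=\Gamma_\psi$. Conjugation by $h_v$ is $k_v$-linear, so it restricts to an $\mathcal O$-linear map $M\to\mathrm M_N(\mathcal O)$. Its reduction
$$\theta:M\to\mathrm M_N(R/q^4R)$$
satisfies $\theta(\Gamma_\varphi)=A_\psi$. By Lemma 6, $\theta$ determines $\psi$.

The $R$-module $M\otimes_{\mathcal O}R$ is free of rank at most $N^2$. So there are at most $|R/q^4R|^{N^4}$ possible maps $\theta$, and this is at most $p^{O(p)}$ by (4). ∎

**Proof of the Theorem.** Two of the manifolds $\Gamma_\varphi\backslash\mathcal X$ are isometric exactly when their groups are conjugate in $\operatorname{Isom}(\mathcal X)$. This group contains $\bar H$ with finite index. By Lemma 7, the number of isometry classes is therefore at least
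$$p^{\,n^2-O(p)}\ge p^{\,p^2/5}$$
for large $p$. The manifolds are isospectral by Lemma 5.

Choose one $\Gamma_\varphi$ for each isometry class and lift it to $H$ by Lemma 4. We obtain at least $p^{p^2/5}$ pairwise isospectral, non-conjugate, torsion-free, irreducible cocompact lattices in $H$. Their covolume is at most $p^{Cp}$, for a constant $C\ge1$.

Given a large $x$, put $y=\log x/(C\log\log x)$. By Bertrand's postulate [1, Ch. 2], there is a prime $p\in[y/2,y]$. Then $\frac12\log\log x\le\log p\le\log\log x$. Hence $p^{Cp}\le x$, and
$$\log\mathrm{IL}_H(x)\ \ge\ \frac{p^2\log p}{5}\ \ge\ \frac{(\log x)^2}{40\,C^2\log\log x}.$$
This is the Theorem, with $c=1/(40C^2)$. ∎

**Remark.** The conventions on $H$ are harmless for the count. If $H$ has compact factors or finitely many components, use the lattices in the non-compact part of its identity component; they give the same manifolds. If $H$ is a non-linear cover of $\bar H$, the full preimages of the $\Gamma_\varphi$ give the same bound for $\mathrm{IL}_H(x)$, though they may have central torsion.
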